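\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bs}{\mathbf s}
\newcommand{\bw}{\mathbf w}
\newcommand{\cL}{\mathcal L}
\newcommand{\tV}{\widetilde V}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title[L\'evy constants of mechanical continued fractions]
{A short proof that the L\'evy constants of mechanical continued fractions fill an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $a<b$ be positive integers. Bugeaud, Kim and Lee proved that the L\'evy constants of the
continued fractions whose partial quotients form a mechanical word over $\{a,b\}$ fill the
interval between the L\'evy constants of $[0;a,a,\ldots]$ and $[0;b,b,\ldots]$.
We give a short elementary proof, in which one identity for continuants is summed over the
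lattice points crossed by a moving line. The same argument shows that the L\'evy constant is
an increasing bi-Lipschitz function of the slope.
\end{abstract}

\maketitle

\section{Introduction and main results}

For an irrational real number $\alpha=[a_0;a_1,a_2,\ldots]$, write $Q_n(\alpha)$ for the
denominator of the convergent $[a_0;a_1,\ldots,a_n]$. The limit
$$
\cL(\alpha)=\lim_{n\to\infty}\frac1n\log Q_n(\alpha),
$$
when it exists and is finite, is the \emph{L\'evy constant} of $\alpha$. By theorems of
Khintchine \cite{Khi36} and L\'evy \cite{Levy36}, it equals $\pi^2/(12\log2)$ for almost every
$\alpha$. If all the partial quotients are equal to $a$, the recurrence $Q_{n+1}=aQ_n+Q_{n-1}$
gives
$$
\cL([0;\overline a])=\log\frac{a+\sqrt{a^2+4}}2 .
$$

Faivre \cite{Fai97} proved that every number in $[\log((1+\sqrt5)/2),+\infty)$ is a L\'evy
constant, and Wu \cite{Wu06} that quadratic irrationals account for a dense subset of this
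half-line. Baxa \cite{Baxa} showed that quadratic irrationals with partial quotients in
$\{a,b\}$ give a dense subset of $[\cL([0;\overline a]),\cL([0;\overline b])]$. Bugeaud, Kim and
Lee \cite{BKL} then reached every point of this interval with the following words.

Throughout, $a$ and $b$ are integers with $1\le a<b$. For $\theta$ in $[0,1]$ and a real number
$\rho$, define the word $\bs_{\theta,\rho}=s_1s_2\ldots$ by
\begin{equation}\label{eq:mech}
h_j=\lfloor j\theta+\rho\rfloor,\qquad
s_j=\begin{cases}a&\text{if } h_j-h_{j-1}=0,\\ b&\text{if } h_j-h_{j-1}=1.\end{cases}
\end{equation}
Define $\bs'_{\theta,\rho}$ in the same way, with ceilings in place of floors. These are the
\emph{mechanical words} of \emph{slope} $\theta$ and \emph{intercept} $\rho$; they depend on
$\rho$ only modulo $1$. Those of rational slope are periodic, and those of irrational slope are
exactly the Sturmian words \cite[Theorem 2.1.13]{Lo02}. We call $[0;\bs]=[0;s_1,s_2,\ldots]$
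mechanical, or Sturmian, when $\bs$ is.

The purpose of this note is to give a short proof of the main result of \cite{BKL}, which is
Theorem 1.2 there.

\begin{thm}[Bugeaud, Kim and Lee]\label{thm:main}
For each $\theta$ in $[0,1]$, the mechanical continued fractions over $\{a,b\}$ of slope
$\theta$ have a common L\'evy constant $f(\theta)$, and
$$
f([0,1])=\bigl[\cL([0;\overline a]),\cL([0;\overline b])\bigr].
$$
In particular, those of intercept $0$ yield every value in this interval, and no other.
\end{thm}

Taking $a=1$ and letting $b$ grow, we recover the following consequence, also from \cite{BKL}.

\begin{coro}
Every real number $\ell\ge\log((1+\sqrt5)/2)$ is the L\'evy constant of a periodic or Sturmian
continued fraction.
\end{coro}

The regularity of $f$ is proposed in \cite{BKL} as a subject for further study. Our method gives
explicit bounds, which include the strict monotonicity of $f$ proved there.

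\begin{thm}\label{thm:quant}
If $\alpha$ is a mechanical continued fraction over $\{a,b\}$ of slope $\theta$, then
\begin{equation}\label{eq:error}
|\log Q_n(\alpha)-nf(\theta)|\le5(b-a),\quad\text{for } n\ge1.
\end{equation}
Moreover, for $0\le\theta<\theta'\le1$, we have
\begin{equation}\label{eq:bilip}
\frac{b-a}{8b}\le\frac{f(\theta')-f(\theta)}{\theta'-\theta}\le4(b-a).
\end{equation}
\end{thm}

The proof of Theorem \ref{thm:main} in \cite{BKL} expresses $f$ at rational points through traces
of Christoffel words, shows that it increases by an induction on Farey fractions with many
cases, and then excludes jumps at irrational and at rational points separately. We keep its
outer frame: the existence of $f$ comes from Fekete's lemma, and its range from continuity. For
everything else, we move the line $y=\theta x+\rho$ and follow $\log Q_n$ for a fixed $n$. When
the line crosses a lattice point, two adjacent letters are exchanged. The word is symmetric
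around them, so the effect on $\log Q_n$ is exponentially small in the distance to the nearer
end of the word. A geometric series then gives both the existence and the continuity of $f$.
Monotonicity is not needed, and rational and irrational slopes are treated together.

These exchanges are well known in combinatorics on words. They lead from one conjugate of a
Christoffel word, or one factor of a Sturmian word, to the next in lexicographic order
\cite{BoRe06,PeRe12}. Lapointe and Reutenauer \cite{LaRe21} and Labb\'e and Lapointe
\cite{LaLa} used them to order entries of matrix products along such factors, and this is the
earlier work closest to ours in technique. The commutator computation in Lemma \ref{lem:swap}
is also of a familiar type; compare \cite{BTV03} and \cite[Section 2.2.3]{LPTV}. What we add is
to sum the sizes of these changes, and to do so while the slope varies.

There is also an ergodic approach to such questions. For certain pairs of matrices of positive
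determinant, Laskawiec \cite[Section 9]{Las} and Gao \cite[Section 4]{Gao} show that the Lyapunov
exponent of a Sturmian measure is continuous in the slope. Our matrices have determinant $-1$.
That approach can be adapted to them, but it calls for unique ergodicity and for weak-$*$
continuity properties of the measures and of the exponent. The proof below uses no measure
theory and no equidistribution. Bounded error terms like \eqref{eq:error} go back to Hecke
\cite{He22}; see \cite[Section 5]{HJXZ} for related results on Sturmian subshifts.

Sections \ref{sec:cont} and \ref{sec:proof} contain the whole proof of Theorem \ref{thm:main},
which yields \eqref{eq:error} and the upper bound in \eqref{eq:bilip} on the way. The last two
sections are complements. Section \ref{sec:mono} proves the lower bound in \eqref{eq:bilip}, and
Section \ref{sec:quasi} recovers Theorem 1.1 of \cite{BKL}, on quasi-Sturmian words.

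\section{An identity for continuants}\label{sec:cont}

For a finite word $W=w_1\ldots w_n$ over the positive integers, let $\widetilde W$ be its
reversal, let $W^-=w_1\ldots w_{n-1}$, and set
$$
M(W)=\begin{pmatrix}w_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}w_n&1\\1&0\end{pmatrix}.
$$
The \emph{continuant} $K(W)$ is the upper left entry of $M(W)$. It is the denominator of
$[0;w_1,\ldots,w_n]$, and it increases with each letter. The first row of $M(W)$ is
$(K(W),K(W^-))$, to be read as $(1,0)$ if $W$ is empty. Hence, for a letter $c$,
\begin{equation}\label{eq:last}
K(Wc)=(c+x)K(W),\quad\text{where } x=K(W^-)/K(W)\in[0,1].
\end{equation}
Since $M(\widetilde W)$ is the transpose of $M(W)$, we have $K(\widetilde W)=K(W)$, and no entry
of the first row or column of $M(W)$ exceeds $K(W)$. Therefore
\begin{equation}\label{eq:split}
K(U)K(V)\le K(UV)\le2K(U)K(V).
\end{equation}
A word of length $2$ has continuant at least $2$, so a word of length $2d$ has continuant at
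least $2^d$.

\begin{lem}\label{lem:swap}
Let $d\ge1$. For any word $U$ and any word $V$ of length $d-1$, we have
\begin{equation}\label{eq:swap}
K(U\tV baV)-K(U\tV abV)=(-1)^d(b-a)K(U^-).
\end{equation}
The logarithms of the two continuants on the left differ by at most $(b-a)2^{-d}$.
\end{lem}

\begin{proof}
Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Direct multiplication gives
$M(ba)-M(ab)=(b-a)J$, and $M(c)JM(c)=-J$ for every letter $c$. Thus
$$
M(U\tV baV)-M(U\tV abV)=(-1)^{d-1}(b-a)M(U)J,
$$
and the upper left entries give \eqref{eq:swap}. The two continuants therefore differ by at most
$(b-a)K(U)$, while both are at least $2^dK(U)$ by \eqref{eq:split}. We conclude with
$|\log x-\log y|\le|x-y|/\min\{x,y\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $W_n(\theta,\rho)$ be the prefix of length $n$ of $\bs_{\theta,\rho}$, and set
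$$
L_n(\theta,\rho)=\log K(W_n(\theta,\rho))=\log Q_n([0;\bs_{\theta,\rho}]).
$$
We state the estimates we need, derive the theorem from them, and then prove them.

\begin{prop}\label{prop:move}
For $n\ge1$, for $\theta,\theta'$ in $[0,1]$ and for real $\rho,\rho'$, we have
\begin{align}
|L_n(\theta,\rho')-L_n(\theta,\rho)|&\le4(b-a),\label{eq:translate}\\
|L_n(\theta',\rho)-L_n(\theta,\rho)|&\le4(b-a)\bigl(n|\theta'-\theta|+1\bigr).\label{eq:rotate}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\theta$ and $\rho$, and write $L_n=L_n(\theta,\rho)$ and $C=5(b-a)$. Since
$W_{m+n}(\theta,\rho)=W_m(\theta,\rho)W_n(\theta,\rho+m\theta)$, we get from \eqref{eq:split} and
\eqref{eq:translate} that
$$
|L_{m+n}-L_m-L_n|\le\log2+4(b-a)\le C.
$$
So the sequences $(C+L_n)$ and $(C-L_n)$ are both subadditive. Fekete's lemma states that
$u_n/n$ tends to $\inf_n u_n/n$ for every subadditive real sequence $(u_n)$. Hence the
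nonnegative sequence $L_n/n$ has a finite limit $f(\theta)$, and $|L_n-nf(\theta)|\le C$ for all
$n$. By \eqref{eq:translate}, this limit does not depend on $\rho$. The prefix of length $n$ of
$\bs'_{\theta,\rho}$ is $W_n(\theta,\rho-\varepsilon)$ for small $\varepsilon>0$, so the same
bound holds for it. This proves the first assertion, together with \eqref{eq:error}.

Dividing \eqref{eq:rotate} by $n$ and passing to the limit, we obtain
$$
|f(\theta')-f(\theta)|\le4(b-a)|\theta'-\theta|,
$$
so $f$ is continuous. We have $\bs_{0,0}=aaa\ldots$ and $\bs_{1,0}=bbb\ldots$, and continuants
increase with each letter, so
$$
\cL([0;\overline a])=f(0)\le f(\theta)\le f(1)=\cL([0;\overline b]).
$$
The intermediate value theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:move}]
We may suppose that $\rho<\rho'<\rho+1$ in \eqref{eq:translate} and that $\theta<\theta'$ in
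\eqref{eq:rotate}. The word $W_n$ is determined by the integers $h_0,\ldots,h_n$ of
\eqref{eq:mech}. A small increase of the intercept leaves them unchanged and makes all the
numbers $j\theta+\rho$, $0\le j\le n$, non-integral. After that, a small change of the slope
leaves them unchanged too. So we may also suppose that $\theta$ is irrational in
\eqref{eq:translate}, and that $\rho$ is irrational in \eqref{eq:rotate}.

Now let the other parameter increase continuously from its first value to its second. A line
with irrational slope or irrational intercept contains at most one point of $\mathbb Z^2$.
Hence the integers $h_j$ increase by unit steps, one at a time. Call a step of $h_j$ a
\emph{crossing at $j$}. We claim that
\begin{equation}\label{eq:claim}
\text{a crossing at $j$ changes $L_n$ by at most $(b-a)2^{-d}$, where $d=\min\{j,n-j\}$.}
\end{equation}

If $d=0$, only the first or the last letter changes. By \eqref{eq:last} and reversal, $L_n$
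changes by at most $\log(b/a)\le b-a$.

If $d\ge1$, then $s_js_{j+1}$ changes from $ab$ to $ba$ and the other letters stay the same. At
the moment of the crossing, the line passes through a lattice point $(j,m)$. For $1\le i\le d$,
its ordinates at $j+i$ and $j-i$ are non-integers with sum $2m$, so
$$
h_{j+i}+h_{j-i}=2m-1 .
$$
Subtracting consecutive equalities gives $s_{j+1+i}=s_{j-i}$ for $1\le i\le d-1$. Thus, with
$V=s_{j+2}\ldots s_{j+d}$ and a suitable word $U$, the change in $W_n$ is
$$
U\tV abV\to U\tV baV\quad\text{if } d=n-j,\qquad
\tV abVU\to\tV baVU\quad\text{if } d=j.
$$
Lemma \ref{lem:swap}, applied to the reversed words in the second case, proves \eqref{eq:claim}.

The number of crossings at $j$ is the total increase of $h_j$. It is at most $1$ for
\eqref{eq:translate} and at most $n(\theta'-\theta)+1$ for \eqref{eq:rotate}. Since
$\sum_{j=0}^n2^{-\min\{j,n-j\}}\le4$, both estimates follow.
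\end{proof}

\section{The L\'evy constant increases with the slope}\label{sec:mono}

So far we have ignored the sign in \eqref{eq:swap}. Taking it into account shows that, as the
slope grows, the gain from the last letter outweighs all the losses.

\begin{proof}[Completion of the proof of Theorem \ref{thm:quant}]
Only the lower bound in \eqref{eq:bilip} remains. Set
$$
\delta=\theta'-\theta,\qquad\kappa=\frac{b-a}{a+b+1}.
$$
Fix an irrational $\rho$ and let the slope increase from $\theta$ to $\theta'$, as in the proof
of Proposition \ref{prop:move}. We sort the crossings into three groups.

\smallskip
\noindent Case (i): $j=n$. There are at least $n\delta-1$ such crossings, and each turns the
last letter from $a$ into $b$. By \eqref{eq:last}, each increases $L_n$ by at least
$$
\log\frac{b+1}{a+1}=\int_{a+1}^{b+1}\frac{dt}t\ge\frac{2(b-a)}{a+b+2}\ge\frac85\kappa,
$$
where we used the convexity of $1/t$ and $a+b\ge3$.

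\smallskip
\noindent Case (ii): $n/2<j<n$. There are at most $n\delta+1$ crossings at $j$. Each turns a
word $U\tV abV$ into $U\tV baV$, where $U$ is nonempty, $V$ has length $d-1$, and $d=n-j$. If
$d$ is even, then $L_n$ increases, by \eqref{eq:swap}. If $d$ is odd, cut $U\tV baV$ into four
consecutive pieces: $U^-$, a word of length $d-1$, a three-letter word $cba$, and $V$. As $d-1$
is even and $K(cba)=abc+a+c\ge a+b+1$, we get from \eqref{eq:split} that
$$
K(U\tV baV)\ge2^{d-1}(a+b+1)K(U^-).
$$
By \eqref{eq:swap}, $L_n$ then decreases by at most $2^{1-d}\kappa$. The sum of these bounds
over all odd $d\ge1$ is $\frac43\kappa$.

\smallskip
\noindent Case (iii): $0\le j\le n/2$. Since $\delta\le1$, there are at most $j$ crossings at
$j$. By \eqref{eq:claim}, the whole group changes $L_n$ by at most
$(b-a)\sum_{j\ge0}j2^{-j}=2(b-a)$.

\smallskip
Adding up, we find
$$
L_n(\theta',\rho)-L_n(\theta,\rho)\ge\frac85\kappa(n\delta-1)-\frac43\kappa(n\delta+1)-2(b-a).
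$$
Divide by $n$ and let $n$ tend to infinity. As $a+b+1\le2b$, this gives
\[
f(\theta')-f(\theta)\ge\frac4{15}\kappa\delta\ge\frac{b-a}{8b}\,\delta.\qedhere
\]
\end{proof}

\section{Quasi-Sturmian continued fractions}\label{sec:quasi}

Let $p(n,\bw)$ be the number of distinct factors of length $n$ of an infinite word $\bw$. The
following is Theorem 1.1 of \cite{BKL}, with an error term added.

\begin{thm}
Let $\bw$ be an infinite word over the positive integers such that $p(n,\bw)-n$ is bounded from
above. Then $\alpha=[0;\bw]$ has a L\'evy constant, and $\log Q_n(\alpha)=n\cL(\alpha)+O(1)$.
\end{thm}

\begin{proof}
We first write $\bw=Z\phi(\bs)$, where $Z$ is a finite word, $\bs$ is a mechanical word of some
slope $\theta$, and $\phi$ is a morphism with $\phi(a)$ and $\phi(b)$ nonempty. If $\bw$ is
ultimately periodic, this is possible with $\theta=0$. Otherwise $p(n,\bw)$ is strictly
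increasing, so $p(n,\bw)-n$ is eventually constant. As in \cite{BKL}, we then use
\cite[Proposition 8]{Cassa98}: every such word has the form $Z\phi(\bs)$ with $\bs$ Sturmian and
$\phi(ab)\ne\phi(ba)$.

Put $A=M(\phi(a))$, $B=M(\phi(b))$ and $D=BA-AB$. The Cayley--Hamilton theorem gives
$ADA=ABA^2-A^2BA=(\det A)D$, and likewise $BDB=(\det B)D$. Hence, for every word $V$ of length
$d-1$ over $\{a,b\}$,
$$
M(\phi(\tV baV))-M(\phi(\tV abV))=\pm D.
$$
Multiply by $M(\phi(U))$ on either side. The two resulting continuants differ by
$O(K(\phi(U)))$, and both are at least $2^dK(\phi(U))$. Thus a crossing at $j$ changes
$\log K(\phi(W_n))$ by $O(2^{-d})$, where $d=\min\{j,n-j\}$; for $d=0$ this follows from
\eqref{eq:split}. The implied constants depend only on $\phi$. So \eqref{eq:translate} holds for
$\log K(\phi(W_n(\theta,\rho)))$ with another constant, and Fekete's lemma gives, as in
Section~\ref{sec:proof}, a real number $\gamma$ such that
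$$
\log K(\phi(s_1\ldots s_n))=n\gamma+O(1).
$$
The word $s_1\ldots s_n$ contains $n\theta+O(1)$ letters $b$, so its image under $\phi$ has
length $n\lambda+O(1)$, where $\lambda=(1-\theta)|\phi(a)|+\theta|\phi(b)|\ge1$ and $|\cdot|$
denotes length. By \eqref{eq:split}, adding $Z$ on the left and a prefix of $\phi(s_{n+1})$ on
the right changes $\log K$ by $O(1)$. Therefore $\log Q_N(\alpha)=N\gamma/\lambda+O(1)$ for
$N\ge1$.
\end{proof}

\end{document}
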